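\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{cited}[theorem]{Input}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\begin{abstract}
We show that the exotic 4-spheres recently announced by OpenAI become standard after connected sum with one copy of either $S^2\times S^2$ or $\CP\#\CPb$. Granting that announcement, we deduce that the standard $S^2\times S^2$ is a double branched cover of infinitely many exotic 4-spheres. The covering involutions are topologically linear and, unlike Miyazawa's, stay exotic under every sequence of standard stabilizations at fixed points. We also construct an exotic copy of every finite linear action on $S^2\times S^2$ in which a nontrivial element fixes a surface, and show that Kneser finiteness fails for smooth 4-manifolds.
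\end{abstract}

\title{Branched covers of exotic 4-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Manifolds and maps are smooth unless stated otherwise. We write $M^\circ$ for $M$ with an open ball removed, and $B_0=S^2\times S^2$ and $B_1=\CP\#\CPb$ for the two $S^2$-bundles over $S^2$. If $X$ is a homotopy 4-sphere, we regard a closed connected surface $S\subset S^4$ as lying in $X=S^4\#X$, and denote the double branched cover by $\Sigma_2(X,S)$. An \emph{exotic copy} of a group action is a smooth action on the same smooth manifold that is conjugate to it by a homeomorphism but by no diffeomorphism.

For a classical knot $K$ with exterior $E(K)$, let $t,\mu,\lambda$ be the circle factor, meridian and Seifert longitude in $\partial(S^1\times E(K))$. Let $U$ be the unknot. A \emph{null torus} in a homotopy 4-sphere $Y$ is an embedded copy of $S^1\times E(U)=T^2\times D^2$ in whose exterior $t$ and $\mu$ are null-homotopic. Replacing it by $S^1\times E(K)$, matching $t$, $\mu$ and $\lambda$, gives the \emph{knot surgery} $Y_K$.

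We use the following recently announced result. Here $V(X)$ is the part of the rational Khovanov skein lasagna module \cite{MWW} in bidegree $(0,0)$ and homology class zero. In particular $\dim V(S^4)=1$.

\begin{cited}[OpenAI \cite{O1,O2}; see also \cite{W,AP}]\label{input}
There are oriented homotopy 4-spheres $X_1,X_2,\ldots$ with the following properties.
\begin{enumerate}
\item[(a)] Each $X_i$ is a knot surgery on a null torus in $S^4$.
\item[(b)] Each $V(X_i)$ is infinite-dimensional, so $X_i\not\cong S^4$.
\item[(c)] No two of the $X_i$ are orientation-preservingly diffeomorphic.
\end{enumerate}
\end{cited}

Remark \ref{rem:sources} locates each part in the literature. These sources are preprints, and we have not verified them independently. \emph{Every result below that mentions the $X_i$ or asserts exoticness depends on Input \ref{input}.} The first assertion of the next theorem does not.

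\begin{theorem}\label{thm:main}
For any null torus in a homotopy 4-sphere $Y$ and any classical knot $K$, there are orientation-preserving diffeomorphisms
\[
Y_K\#B_0\cong Y\#B_0,\qquad Y_K\#B_1\cong Y\#B_1.
\]
In particular, for every $i$,
\begin{align*}
X_i\#(S^2\times S^2)&\cong S^2\times S^2,\\
X_i\#\CP\#\CPb&\cong \CP\#\CPb.
\end{align*}
\end{theorem}

Since $B_0$ and $B_1$ admit orientation-reversing diffeomorphisms, the same holds with $-X_i$ in place of $X_i$. Iterating shows that Kneser's finiteness theorem for 3-manifolds has no smooth 4-dimensional analogue.

\begin{corollary}
The standard $S^2\times S^2$ is not prime. For every $k$ it is a connected sum of $k$ manifolds, none of which is diffeomorphic to $S^4$.
\end{corollary}

Our main applications are to group actions. Hughes--Kim--Miller \cite{HKM} proved that certain homotopy 4-spheres of Miyazawa dissolve after summing with $\CP$. With Miyazawa's invariant \cite{Miy}, this gave infinitely many exotic copies of complex conjugation. Those involutions have quotient $S^4$. They become standard after one equivariant connected sum with the involution $F$ of $S^2\times S^2$ that reflects both factors \cite{HKM}. Recall that $F$ is the covering involution over the unknotted torus $T\subset S^4$. The involutions below have exotic quotients, and no number of such sums makes them standard.

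\begin{theorem}\label{thm:involution}
The standard $S^2\times S^2$ is a double branched cover of infinitely many exotic 4-spheres. The covering involutions are exotic copies of $F$, no two of which are smoothly conjugate. They remain distinct from $F$ and from each other after any number of equivariant connected sums with $F$, with complex conjugation on $\CP$ or $\CPb$, or with any other involution covering $S^4$.

The same holds with $(S^2\times S^2,F)$ replaced by $\Sigma_2(S^4,S)$ and its covering involution, for any surface $S$ such that $\Sigma_2(S^4,S)$ has $B_0$ or $B_1$ as a connected summand.
\end{theorem}

The last hypothesis holds for every unknotted surface with indefinite double cover. By \cite{HKM}, it also holds for all twisted and turned spun tori.

\begin{proof}[Proof of Theorem \ref{thm:involution} from Theorem \ref{thm:main}]
The piece $X_i^\circ$ is simply connected and misses $S$, so it lifts to two disjoint copies. Hence
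\[
\Sigma_2(X_i,S)\cong \Sigma_2(S^4,S)\#X_i\#X_i\cong\Sigma_2(S^4,S).
\]
Let $\iota_i$ be the covering involution, transported to $\Sigma_2(S^4,S)$. By Freedman \cite{F}, $X_i^\circ$ is homeomorphic to $B^4$ relative to its boundary. Thus $(X_i,S)$ is homeomorphic to $(S^4,S)$, and $\iota_i$ is topologically conjugate to the original covering involution.

The quotient of an involution whose fixed set is a surface has a smooth structure, well defined up to diffeomorphism. The quotient of $\iota_i$ is $X_i\not\cong S^4$. By Input \ref{input}(c), we may pass to an infinite subsequence in which no two $X_i$ are diffeomorphic with either orientation. This distinguishes the involutions. An equivariant connected sum at fixed points induces the connected sum of the quotients, so summing with an involution covering $S^4$ does not change the quotient.
\end{proof}

Groups of larger order can be treated too. Call an action on $S^2\times S^2$ \emph{linear} if it is by isometries of the product of two unit spheres.

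\begin{theorem}\label{thm:linear}
Let a finite group $G$ act effectively and linearly on $S^2\times S^2$. If some nontrivial element has a fixed set of dimension at least two, then the action has an exotic copy. For every $n\ge2$, the action of $\Z/n$ by rotation of one factor has infinitely many exotic copies, no two smoothly conjugate.
\end{theorem}

For example, every nontrivial finite subgroup of $SO(3)$ has an exotic, topologically linear action on the standard $S^2\times S^2$. Exotic actions on larger manifolds were constructed by Ue \cite{Ue} and Fintushel--Stern--Sunukjian \cite{FSS}. The strategy of using an exotic quotient whose cover dissolves appears in Ue's work. Min \cite{Min} recently found infinitely many exotic copies of the involution exchanging the factors of $S^2\times S^2$, using real Seiberg--Witten theory and no exotic spheres.

We also obtain knotted copies of the simplest essential spheres.

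\begin{corollary}\label{cor:spheres}
The fiber $S^2\times\pt\subset B_0$ and the exceptional sphere in $B_1$ are each topologically isotopic to a smooth sphere onto which no diffeomorphism carries them. Moreover, an exotic $\CP$ is a blow-down of the standard $\CP\#\CPb$.
\end{corollary}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The method behind Theorem \ref{thm:main} is classical. It uses a lemma of Moishezon \cite{Mo}, applied to stabilization by Gompf \cite{G} and Baykur--Sunukjian \cite{BS}. For tori with simply connected complement, the corresponding results on knot surgery are due to Akbulut \cite{Ak}, Auckly \cite{Au} and Baykur \cite{Ba}. A torus in a homotopy sphere never has simply connected complement, and we must keep track of spin structures to obtain each of $B_0$ and $B_1$.

\item The closest earlier work is that of Akhmedov--Park \cite{AP}. Using Moishezon's lemma, they show that the sums $B_0\#(-X_i)$ fall into at most four diffeomorphism types, and they find inequivalent fiber spheres in one of these types.

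\item Theorem \ref{thm:main} contradicts \cite[Corollary 1.2]{AP}, in the version available to us, which asserts that $B_0\#(-X_i)$ and $B_1\#(-X_i)$ are exotic. That argument passes from a symplectic form on a rational manifold to one on a given smooth blow-down. A smooth exceptional sphere that is homologous to a symplectic one need not have the same blow-down, as Corollary \ref{cor:spheres} shows.

\item In Theorem \ref{thm:involution} it matters that the sums are taken at fixed points. By Theorem \ref{thm:main}, adding a single free orbit of two copies of $B_0$ makes each $\iota_i$ standard.
\end{enumerate}
\end{remarks}

Our method needs an indefinite total space. It leaves open the following two questions, the second of which was the aim of the constructions in \cite{Miy}.

\begin{question}
Is the standard $S^4$ or the standard $\CP$ a double branched cover of an exotic 4-sphere?
\end{question}

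\begin{question}
Is some exotic 4-sphere a double branched cover of the standard $S^4$?
\end{question}

\subsection*{Organization}
Section \ref{sec:main} compares torus surgery with circle surgery and proves Theorem \ref{thm:main}. Section \ref{sec:linear} gives a criterion for an action to have an exotic copy, and proves Theorem \ref{thm:linear} and Corollary \ref{cor:spheres}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $Z$ be a compact oriented 4-manifold with $\partial Z=T^3$. For a primitive class $v\in H_1(T^3)$, let $Z(v)$ be the result of gluing in $T^2\times D^2$ so that $v$ bounds the disk. This depends only on $\pm v$.

Given a spin structure on $Z$, put $q(v)=0$ if it extends over $Z(v)$ and $q(v)=1$ otherwise. Equivalently, $q(v)=0$ when a linear circle in the class $v$, with constant normal framing, inherits the bounding spin structure. The spin structure on $T^3$ differs from the translation-invariant one by some $\epsilon\in H^1(T^3;\Z/2)$, and $q(v)=1+\epsilon(v)$. Therefore
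\begin{equation}\label{eq:q}
q(v\pm w)=q(v)+q(w)+1\pmod 2
\end{equation}
whenever $v,w$ are part of a basis.

We use two standard facts about circles in an oriented 4-manifold \cite[Section 5.2]{GS}. First, homotopic circles are isotopic. A circle has two framings, and a given spin structure extends over the surgery for exactly one of them. Second, surgery on a circle in a homotopy 4-sphere $Y$ yields $Y\#B_0$ if the result is spin, and $Y\#B_1$ if it is not.

The next proposition is Moishezon's lemma \cite[Lemma 13]{Mo}. We include the proof because we need the statement about spin structures.

\begin{proposition}\label{prop:swap}
Let $a,b,c$ be a basis of $H_1(\partial Z)$. There is a closed manifold $Z(a,b)\supset Z$ that is obtained both
\begin{itemize}
\item from $Z(a)$, by surgery on a circle of the core torus parallel to $b$, and
\item from $Z(b)$, by surgery on a circle of the core torus parallel to $a$.
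\end{itemize}
A spin structure on $Z$ extends over $Z(a,b)$ if and only if $q(a)=q(b)=0$.
\end{proposition}

\begin{proof}
Write $\partial Z=S^1_a\times S^1_b\times S^1_c$, and divide $S^1_c$ into two arcs $I$ and $J$. Then
\[
Z(a)=Z\cup(D^2_a\times S^1_b\times J)\cup(D^2_a\times S^1_b\times I).
\]
The last piece is the product of $S^1_b$ with the 3-ball $D^2_a\times I$. Surgery replaces it by the product of $D^2_b$ with $\partial(D^2_a\times I)$, and yields
\[
Z(a,b):=Z\cup(D^2_a\times S^1_b\times J)\cup(S^1_a\times D^2_b\times I)\cup(D^2_a\times D^2_b\times\partial I).
\]
All gluings are the product identifications, and $\partial I=\partial J$. The description is thus symmetric under exchanging $(a,J)$ with $(b,I)$. So the same manifold results from $Z(b)$ by surgery on the piece $S^1_a\times D^2_b\times J$.

The description also shows that $Z(a,b)$ is built from $Z$ by attaching 2-handles along $a$ and $b$ with constant framings, followed by two 3-handles and two 4-handles. This gives the last assertion.
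\end{proof}

\begin{corollary}\label{cor:swap}
If $Z(a)$ and $Z(b)$ are homotopy 4-spheres, then
\[
Z(a)\#B_j\cong Z(a,b)\cong Z(b)\#B_j,
\]
where $j=0$ if $Z(a,b)$ is spin and $j=1$ otherwise.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C$ be the exterior of the null torus, so that
\[
Y_K=C\cup(S^1\times E(K)),\qquad Y=Y_U=C(\lambda).
\]
The curves $t$ and $\mu$ are trivial in $\pi_1(C)$ and normally generate $\pi_1(S^1\times E(K))$. Hence $\pi_1(Y_K)=\pi_1(C)/\langle\!\langle\lambda\rangle\!\rangle=\pi_1(Y)=1$. Since $\chi(Y_K)=2$, every $Y_K$ is a homotopy 4-sphere. The diffeomorphisms constructed below are the identity on $C$, so they preserve orientation.

\begin{claim}\label{claim:odd}
$Y_K\#B_1\cong Y\#B_1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:odd}]
It suffices to show that $Y_K\#B_1\cong Y_{K'}\#B_1$ when $K'$ differs from $K$ by one crossing change. Let $\gamma$ be a crossing circle for this change, with $\operatorname{lk}(\gamma,K)=0$. Let $m$ and $\ell$ be its meridian and Seifert longitude. Put
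\[
Z=C\cup(S^1\times E(K\cup\gamma)),\qquad a=m,\qquad b=m\pm\ell,
\]
where the sign is chosen so that filling along $b$ changes the crossing. Since the linking number vanishes, this filling takes $\mu$ and $\lambda$ to the meridian and Seifert longitude of $K'$. Thus $Z(a)=Y_K$ and $Z(b)=Y_{K'}$.

The curve $\ell$ bounds an oriented surface in $\pt\times E(K\cup\gamma)$, obtained by tubing the crossing disk along $K$. This surface is framed by its normal in the 3-manifold together with the $S^1$ direction, and the framing is constant along $\ell$. So $q(\ell)=0$ for every spin structure on $Z$. By \eqref{eq:q}, $q(b)=q(a)+1$. Proposition \ref{prop:swap} now shows that $Z(a,b)$ is not spin, and Corollary \ref{cor:swap} proves the claim.
\end{proof}

For $B_0$, let $s$ be the restriction to $C$ of the spin structure of $Y$. It satisfies $q(\lambda)=0$.

\begin{claim}\label{claim:marking}
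We may assume that $s$ satisfies $q(\mu)=0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:marking}]
The group $H_1(C)\cong\Z$ is generated by $\lambda$, and $t$ and $\mu$ vanish in it. So the $\lambda$-coordinate $\partial C\to S^1$ extends over $C$. A regular fiber of the extension is a spin 3-manifold bounded by the torus spanned by $t$ and $\mu$. The translation-invariant spin structure on $T^2$ does not bound, so $q(t)$ and $q(\mu)$ are not both $1$.

Suppose that $q(\mu)=1$. Then $q(t)=0$, and $q(\mu+t)=0$ by \eqref{eq:q}. Choose a map $f\colon E(K)\to S^1$ restricting to the $\mu$-coordinate on the boundary. The diffeomorphism $(z,x)\mapsto(zf(x),x)$ of $S^1\times E(K)$ fixes $t$ and $\lambda$ and sends $\mu$ to $\mu+t$. Therefore replacing the marking $(t,\mu,\lambda)$ of $\partial C$ by $(t,\mu+t,\lambda)$ changes none of the manifolds $Y_K$. The torus is still null with this marking.
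\end{proof}

\begin{claim}\label{claim:even}
$Y_K\#B_0\cong Y\#B_0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:even}]
This time let $\gamma\subset\operatorname{int}E(K)$ be a meridian of $K$. Let $a$ and $b$ be the meridian and Seifert longitude of $\gamma$, and put
\[
Z_K=C\cup(S^1\times E(K\cup\gamma)).
\]
Give $E(K\cup\gamma)$ the spin structure it inherits from $S^3$. The meridian and Seifert longitude of each component are bounding circles for this structure, since they bound surfaces in $S^3$. Its product with the appropriate spin structure on $S^1$ therefore agrees with $s$ along $\partial C$, by Claim \ref{claim:marking}. We obtain a spin structure on $Z_K$ that extends $s$ and has $q(a)=q(b)=0$. By Proposition \ref{prop:swap}, $s$ extends over $Z_K(a,b)$. Since $Z_K(a)=Y_K$, it follows that
\begin{equation}\label{eq:even}
Z_K(a,b)\cong Y_K\#B_0.
\end{equation}

Now consider the other description of $Z_K(a,b)$. Zero surgery on $\gamma$ turns $S^3$ into $S^1\times S^2$, in which $K$ meets a sphere $\pt\times S^2$ transversely once. By the 3-dimensional light bulb trick, the exterior of $K$ in $S^1\times S^2$ is a solid torus whose meridian is $\mu$. Thus $Z_K(b)$ is identified with $C(\mu)$ by a diffeomorphism that is the identity on $C$.

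By Proposition \ref{prop:swap}, $Z_K(a,b)$ is obtained from $C(\mu)$ by surgery on a circle $\delta_K$ in the filling $T^2\times D^2$, homotopic there to $a$. We have $a=\pm\lambda$ in $H_1(E(K\cup\gamma))$. As $\pi_1(T^2\times D^2)$ is abelian, the unoriented circles $\delta_K$ and $\delta_U$ are homotopic in the filling, and hence isotopic in it.

It remains to compare their framings. The structure $s$ has a unique extension over $C(\mu)$, because $q(\mu)=0$ and the filling adds only handles of index at least two. Since $s$ extends over $Z_K(a,b)$, the framing of $\delta_K$ is the unique one compatible with this extension. The same is true of $\delta_U$, so the isotopy matches the framings. Hence $Z_K(a,b)\cong Z_U(a,b)$, and \eqref{eq:even} proves the claim.
\end{proof}

Claims \ref{claim:odd} and \ref{claim:even} prove the first assertion of the theorem. The second follows by taking $Y=S^4$ and using Input \ref{input}(a).
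\end{proof}

\begin{remark}\label{rem:sources}
We quote \cite{O1,O2} through the accounts in \cite{W,AP}. Input \ref{input}(b) is \cite[Theorems 1.1(1) and 1.2]{O1}, and Input \ref{input}(c) is contained in \cite[Theorem 1.3]{O2}; see \cite[Sections 2 and 3]{AP}.

For (a), we follow \cite[Section 2.3]{W}. Each $X_i$ has the form $X(K_0,K_1)$ for two knots $K_0,K_1$. This manifold is assembled from a fixed piece $O$, four caps and four bars. The knot $K_0$ enters only through one bar $S^1\times H(K_0)$. Here $H(K_0)$ is the union of $E(K_0)$ and a thickened pair of pants, with one boundary curve of the pants identified with $\mu$. Thus $X(K_0,K_1)$ is a knot surgery on a copy of $S^1\times E(U)$ inside this bar of $X(U,K_1)$. Moreover $X(U,K_1)\cong S^4$ by \cite[Theorem 2.12]{W}.

In the exterior of this torus, $t$ and the other two boundary curves of the pants are homotopic into $O$. By \cite[Input 2.11]{W}, the image of $\pi_1(O)$ is trivial, and the only property of the bar used for this is that its loops commute with its circle factor. That property persists when the torus is removed. Hence $t$ and $\mu$ are null-homotopic in the exterior, and the torus is null.
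\end{remark}

\begin{remark}
Alp\"oge and Claude have independently announced an exotic 4-sphere, detected by gauge theory; see \cite[Section 1]{W}. It is obtained from $S^4$ by one torus surgery, whose new slope is the sum of the meridian and a primitive curve on the torus. Corollary \ref{cor:swap} shows that it dissolves in at least one of $B_0$ and $B_1$. Both are summands of $\CPb\#B_0\cong\CPb\#B_1$. So their announcement alone yields an exotic involution on this manifold with the stability property of Theorem \ref{thm:involution}.
\end{remark}

\section{Exotic copies of linear actions}\label{sec:linear}

For a general action, the quotient can itself absorb $X_i$. This happens for a rotation of one factor of $S^2\times S^2$. We will instead use the quotient of the free part. Throughout this section, put
\[
\Omega=X_1\#(-X_1).
\]
Then $\Omega\cong-\Omega$, and $\Omega\#B_j\cong B_j$ for $j=0,1$ by Theorem \ref{thm:main}.

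The argument for the next lemma is that of Akhmedov--Park \cite[Theorem 1]{AP}, which extends one of Ren--Willis \cite[Proposition 6.17]{RW}.

\begin{lemma}\label{lem:embed}
The manifold $\Omega^\circ$ does not embed in $\#_k\CP$ for any $k\ge1$, with either orientation.
\end{lemma}

\begin{proof}
We use two results of Manolescu--Neithalath \cite{MN} on the rational skein lasagna module $\mathcal S$, in the form recorded in \cite[Section 2]{AP}. Write $e_M\in V(M)$ for the class of the empty filling.
\begin{enumerate}
\item[(i)] There is a graded isomorphism $\mathcal S(M)\otimes\mathcal S(N)\cong\mathcal S(M\#N)$ taking $e_M\otimes e_N$ to $e_{M\#N}$.
\item[(ii)] In homology class zero, $\mathcal S(\CPb)$ vanishes in positive homological degree. In homological degree zero it is one-dimensional, spanned by the empty filling.
\end{enumerate}
Together these show that $V(\#_k\CPb)$ is one-dimensional and spanned by the empty filling.

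Since $\Omega^\circ$ contains both $X_1^\circ$ and $-X_1^\circ$, an embedding as in the statement would give an oriented decomposition $\#_k\CPb\cong X_1\#N$. Then $e_{X_1}\otimes e_N\neq0$, so $e_N\ne0$. Tensoring with $e_N$ therefore injects $V(X_1)$ into $V(\#_k\CPb)$. This contradicts Input \ref{input}(b).
\end{proof}

If $G$ acts on $M$ and $H\le G$, let $Q_H$ be the quotient by $H$ of the open set of points with trivial stabilizer in $H$. This is a smooth 4-manifold.

\begin{proposition}\label{prop:criterion}
Let $M$ be a closed, connected, oriented 4-manifold having $B_0$ or $B_1$ as a connected summand. Let a finite group $G$ act effectively on $M$. If $Q_H$ embeds in $\#_k\CP$ for some $H\le G$ and some $k$, then the action has an exotic copy. The two actions remain smoothly inequivalent after composing with any automorphism of $G$.
\end{proposition}

The summand need not be compatible with the action.

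\begin{proof}
Choose a closed 4-ball $D\subset M$ whose $G$-translates are pairwise disjoint. Remove the interiors of these translates and glue in $G\times\Omega^\circ$ equivariantly. This gives a smooth action on
\[
M'=M\#(\#_{|G|}\Omega),
\]
and $M'\cong M$ by Theorem \ref{thm:main}. Applying one homeomorphism $\Omega^\circ\to D$ relative to the boundary on every translate gives an equivariant homeomorphism $M'\to M$.

The translates of $\Omega^\circ$ in $M'$ are pairwise disjoint. So for every subgroup $H'\le G$, the piece $\Omega^\circ$ projects to an embedded copy of itself in the corresponding quotient $Q'_{H'}$ of the new action. A smooth conjugacy, possibly twisted by an automorphism of $G$, would identify $Q_H$ with some $Q'_{H'}$. It would then embed $\Omega^\circ$ in $\#_k\CP$, contradicting Lemma \ref{lem:embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $g\neq1$ have a fixed set of dimension at least two, and let $H=\langle g\rangle$. By Proposition \ref{prop:criterion}, it suffices to embed $Q_H$ in $\CP$. Every proper open subset of $S^4$ embeds in $\R^4\subset\CP$. Every isometry of $S^2\times S^2$ has the form $(x,y)\mapsto(Ax,A'y)$ or $(x,y)\mapsto(Ay,A'x)$ with $A,A'\in O(3)$.

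In the first form, the fixed set of $g$ is the product of the fixed sets of $A$ and $A'$. Up to exchanging the factors, there are three cases.
\begin{itemize}
\item $A$ is a nontrivial rotation and $A'=I$. Then $Q_H\cong(\R^2\setminus0)\times S^2$, which embeds in a neighborhood of an unknotted sphere in $S^4$.
\item $A$ is a reflection and $A'=I$. Then $Q_H\cong\R^2\times S^2$, which embeds in the same way.
\item $A$ and $A'$ are both reflections. Then $g$ is conjugate to $F$, and $Q_H\cong S^4\setminus T$.
\end{itemize}

In the second form, the fixed set of $g$ is diffeomorphic to that of $AA'$ on $S^2$, so $AA'=I$. Conjugating by $(x,y)\mapsto(x,Ay)$ turns $g$ into the exchange of factors. The symmetric square of $S^2$ is $\CP$, and $Q_H$ is the complement of a conic in it. This proves the first assertion.

Now let $\Z/n$ rotate the first factor. Repeat the construction of Proposition \ref{prop:criterion} with $X_i$ in place of $\Omega$. This gives an action $\alpha_i$ on $B_0\#(\#_nX_i)\cong B_0$ that is topologically conjugate to the linear action. Remove an open invariant tubular neighborhood of the two fixed spheres and take the quotient. The result is
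\[
(S^1\times I\times S^2)\#X_i.
\]
By uniqueness of invariant tubular neighborhoods, its diffeomorphism type depends only on the smooth conjugacy class of $\alpha_i$.

We recover $X_i$ from this manifold as in \cite[Proposition 4]{AP}. Cap both boundary components with $S^1\times B^3$. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{LP}, so the result is $(S^1\times S^3)\#X_i$ for any choice of gluings. A circle generating the fundamental group is unique up to isotopy and reversal. Surgery on it gives $X_i$ for either framing, again by \cite{LP}.

Thus the smooth conjugacy class of $\alpha_i$ determines $X_i$ up to orientation. The same procedure applied to the linear action gives $S^4$. The second assertion now follows from Input \ref{input}(b) and (c).
\end{proof}

\begin{remark}
Proposition \ref{prop:criterion} applies to any regular branched cover of $S^4$ or of $\#_k\CP$ whose total space has a summand $B_0$ or $B_1$. For example, the Geiser involution of $\CP\#7\CPb$ has quotient $\CP$, and so has an exotic copy.
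\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:spheres}]
Let $R_0\subset B_0$ be the fiber and $R_1\subset B_1$ the exceptional sphere. Form $B_j\#\Omega$ away from $R_j$. Let $\phi\colon B_j\#\Omega\to B_j$ be an orientation-preserving diffeomorphism. Let $h\colon B_j\to B_j\#\Omega$ be a homeomorphism that is the identity outside the summing ball.

Every automorphism of the intersection form of $B_j$ is induced by a diffeomorphism. For $B_0$ these automorphisms are generated by $F$ and the exchange of factors, and for $B_1$ by complex conjugation on each summand. After composing $\phi$ with such a diffeomorphism, we may assume that $\phi h$ acts trivially on homology. Then $\phi h$ is topologically isotopic to the identity \cite{P,Q,GGHKP}. So the smooth sphere $R_j'=\phi(R_j)$ is topologically isotopic to $R_j$.

The complement of $R_j'$ contains $\Omega^\circ$. By Lemma \ref{lem:embed}, neither $B_0\setminus R_0\cong S^2\times\R^2$ nor $B_1\setminus R_1\cong\CP\setminus\pt$ does. Hence no diffeomorphism carries $R_j$ to $R_j'$.

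Finally, blowing down $R_1'$ gives $\CP\#\Omega$. This is homeomorphic to $\CP$, and by Lemma \ref{lem:embed} it is not diffeomorphic to $\CP$.
\end{proof}

\begin{remark}
The knotted fiber $R_0'$ has a square-zero dual sphere, namely the image under $\phi$ of a sphere $\pt\times S^2$ that misses the summing ball. So even in $S^2\times S^2$, the common dual in Gabai's light bulb theorem \cite{Ga} cannot be replaced by a separate dual for each sphere.
\end{remark}

\end{document}
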